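\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[letterpaper,total={5.8in,8.4in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\at}[1]{\langle#1\rangle}
\title{A multiplicative criterion for finite nonnegative linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
L.~P.~Polzer recently proved that a normalized finite three-term recurrence has nonnegative linearization (property (P)) if the Newton coefficients $\nu_k$ of its profile $d_i=b_i+c_i$ are log-concave and the ratio $c_i/d_i\leq1$ is constant. We weaken both hypotheses. It suffices that $\nu_k/(k+8)!$ be log-concave, that the ratio satisfy the same condition, and that $b_i$ be nondecreasing. Profile and ratio may also be products of any number of such sequences and of simple poles. The criterion covers rational profiles whose Newton coefficients are strictly log-convex. In its general form it allows each Newton coefficient of a log-concave profile to be changed by $10\%$, for systems of any size. The weakening of log-concavity has the best possible order: with the weights $((k+\kappa)!)^\sigma$, $\sigma>2$, the statement is false for every $\kappa$. We also extend the parity-split criterion for symmetric systems, and show that Polzer's threshold $V_N$ does not tend to $1$.
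\end{abstract}

\section{Introduction}\label{sec:intro}

A finite system $R_0,\ldots,R_N$ of orthogonal polynomials has nonnegative linearization, or property (P), if on the support of its measure each product $R_mR_n$ expands in the system with nonnegative coefficients. This includes the products with $m+n>N$.

Szwarc~\cite[\S5, Problem~2]{szwarc} asked for criteria for (P) that apply to finite systems such as the Krawtchouk polynomials. Polzer~\cite{polzer} gave one. For a recurrence $xR_i=a_iR_{i+1}+b_iR_i+c_iR_{i-1}$ with $a_0=1$ and row sums one, call $d_i=b_i+c_i$ $(0\leq i\leq N)$ the \emph{profile} and $r_i=c_i/d_i$ $(1\leq i\leq N)$ the \emph{ratio}. By~\cite[Theorem~A]{polzer}, (P) holds if the ratio is a constant in $(0,1]$ and the Newton coefficients of the profile are nonnegative and log-concave without internal zeros.

Our main result uses a weaker condition and admits products. The \emph{Newton coefficients} of a sequence $h=(h_i)_{s\leq i\leq N}$ are $\nu_k=\Delta^kh(s)$, $0\leq k\leq N-s$. We call $h$ \emph{factorially log-concave} if $h_i>0$ for $i\geq1$, the $\nu_k$ are nonnegative without internal zeros, and $\nu_k/(k+8)!$ is log-concave, that is,
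\begin{equation}\label{eq:flc}
\nu_k^2\geq\frac{k+8}{k+9}\,\nu_{k-1}\nu_{k+1}.
\end{equation}
A \emph{pole} is a sequence $1/(L-i)$ with real $L>N$.

\begin{mainthm}[Theorem~\ref{thm:main} with Proposition~\ref{prop:adm}]
Let $0=d_0<d_1<\cdots<d_N=1$ and $r_1,\ldots,r_N>0$. Put $a_i=1-d_i$, $b_i=(1-r_i)d_i$ and $c_i=r_id_i$, with $b_0=c_0=0$, and assume that $b$ is nondecreasing. If $d$ and $r$ are factorially log-concave, the system has property (P). The same is true if each of $d$ and $r$ is a finite product of factorially log-concave sequences and poles.
\end{mainthm}

A constant $r\in(0,1]$ meets both conditions on the ratio, so Theorem~A contains Polzer's theorem. Log-concave Newton coefficients grow at most geometrically, whereas \eqref{eq:flc} lets them grow factorially. For an example with poles, take
\begin{equation}\label{eq:example}
d_i=\frac i{2N-i},\qquad r_i=\frac{2N}{3(2N-i)}.
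\end{equation}
As a function of $x=i/N$, $b$ has derivative $8(1-x)/(3(2-x)^3)\geq0$, so (P) holds for all $N$. Here $\nu_{k+1}/\nu_k=(k+1)/(2N-k-1)$ for $k\geq1$. Thus the profile violates each of the $N-2$ inequalities required in~\cite{polzer}, and the ratio is not constant.

\emph{Related work.} Treating linearization as a discrete wave equation goes back to Askey and Szwarc; see~\cite{askey,szwarc1992,szwarc}. Miclo~\cite{miclo} has a criterion for certain birth and death chains that are invariant under $i\mapsto N-i$. The strongest earlier result of the present kind that we know is a companion paper of Polzer, for which we rely on the summary in~\cite[\S6]{polzer}. It keeps the log-concave profile, assumes $b$ nondecreasing, and admits increasing ratios that are linear, convex quadratic, log-concave in their Newton coefficients, or cubic subject to one inequality. Theorem~\ref{thm:main} contains the first three classes (we count the zeroth Newton coefficient, at either base point $0$ or $1$), and enlarges both the class of profiles and the class of ratios. It also admits a class of cubic ratios. We have not compared the two cubic classes, since the summary does not state the inequality. Table~\ref{tab:compare} lists the hypotheses.

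\begin{table}[t]
\centering
\caption{Criteria that give all products and contain the Krawtchouk systems. In each row $b$ is nondecreasing, and log-concavity refers to Newton coefficients.}\label{tab:compare}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.22\linewidth}>{\raggedright\arraybackslash}p{0.35\linewidth}>{\raggedright\arraybackslash}p{0.35\linewidth}@{}}
Criterion & Profile & Ratio\\\hline
Polzer~\cite[Thm.~A]{polzer} & log-concave & constant\\
Companion paper, see~\cite[\S6]{polzer} & log-concave & linear, convex quadratic, log-concave, some cubics\\
Theorem~\ref{thm:main} & any product of poles and admissible sequences, such as factorially log-concave ones & any such product, times an increasing linear, convex quadratic or suitable cubic factor
\end{tabular}
\end{table}

From~\cite{polzer} we take the generating kernel, its expansion in $z+w$ and $zw$, and the idea of an induction that keeps half of the positive terms. The new step is to describe how a single multiplier acts on polynomials that need not be symmetric. The factors of $c_i$ can then be treated one at a time.

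Section~\ref{sec:szwarc} extends Polzer's parity-split criterion from geometric to all log-concave profiles. Section~\ref{sec:limits} shows that the defect in \eqref{eq:flc}, which is asymptotic to $1/k$, cannot be raised to $\sigma/k$ for any $\sigma>2$. It also answers the question about $V_N$ in~\cite[\S6]{polzer}. We do not determine the exact set of profiles with property (P).

\section{Setting}\label{sec:setting}

An \emph{array} consists of real numbers $a_i,b_i,c_i$, $0\leq i\leq N$, with $N\geq1$, $a_N=c_0=0$, $a_i>0$ for $i<N$ and $c_i>0$ for $i>0$. It is \emph{normalized} if $b_0=0$ and $a_i+b_i+c_i=1$ for all $i$. Its polynomials are given by $R_0=1$ and
\begin{equation}\label{eq:rec}
xR_i=a_iR_{i+1}+b_iR_i+c_iR_{i-1}\qquad(0\leq i<N).
\end{equation}
The support consists of the $N+1$ simple real zeros of $(x-b_N)R_N-c_NR_{N-1}$, so \eqref{eq:rec} holds there for $i=N$ as well. The $R_k$ form a basis of the functions on the support, where we write $R_mR_n=\sum_kg(m,n;k)R_k$. Property (P) means that all $g(m,n;k)\geq0$. These numbers do not change if a constant is added to all $b_i$, or if the array is multiplied by a positive constant.

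For a sequence $h$ and a set $Y$ of indices, $h[Y]$ is the divided difference of $h$ at $Y$; see~\cite{deboor}. We abbreviate
\[
h_p^{[k]}=h[p,p+1,\ldots,p+k]=\Delta^kh(p)/k!.
\]
Every $h[Y]$ is a convex combination of the numbers $h_p^{[k]}$ with $k=|Y|-1$ and $\min Y\leq p\leq\max Y-k$. Indeed, if an integer $y\notin Y$ lies between $y_0=\min Y$ and $y_1=\max Y$, and $Y'=Y\cup\{y\}$, then
\[
(y_1-y_0)h[Y]=(y-y_0)h[Y'\setminus\{y_1\}]+(y_1-y)h[Y'\setminus\{y_0\}],
\]
and we use induction on $y_1-y_0$.

\section{Admissible profiles and ratios}\label{sec:main}

Let $s\in\{0,1\}$. A sequence $h=(h_i)_{s\leq i\leq N}$ is \emph{admissible} if $h_i>0$ for $i\geq1$, all $h_p^{[k]}$ are nonnegative, and
\begin{equation}\label{eq:adm}
h_p^{[m]}\,h_{p-e}^{[k+e]}\ \geq\ 2^e\min(m,2)\,h_p\,h_{p-e}^{[m+k+e]}
\end{equation}
for $e\in\{0,1\}$ and $m,k,p\geq1$ with $p-e\geq s$ and $p+m+k\leq N$. If \eqref{eq:adm} is required only for $m\geq2$, we call $h$ \emph{weakly admissible}. Let $\mathcal M$ be the set of sequences on $\{1,\ldots,N\}$ that are finite products of admissible sequences and poles. It contains the positive constants.

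\begin{theorem}[Multiplicative criterion]\label{thm:main}
Consider a normalized array with $b$ nondecreasing. Suppose that
\begin{enumerate}
\item the profile is the product of an admissible sequence on $\{0,\ldots,N\}$ that vanishes at $0$ and an element of $\mathcal M$;
\item the ratio is the product of a weakly admissible sequence and an element of $\mathcal M$.
\end{enumerate}
Then the array has property (P).
\end{theorem}

The next proposition turns this into tests on Newton coefficients. Its first part gives Theorem~A.

\begin{proposition}\label{prop:adm}
Let $h_i>0$ for $i\geq1$, and let $\nu_k$ be the Newton coefficients of $h$.
\begin{enumerate}
\item[(i)] If $h$ is factorially log-concave, then $h$ is admissible.
\item[(ii)] If $\frac9{10}\nu_k^*\leq\nu_k\leq\frac{11}{10}\nu_k^*$ for all $k$, where $\nu^*$ is nonnegative and log-concave without internal zeros, then $h$ is admissible.
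\item[(iii)] If $h$ is a polynomial of degree at most three, all $\nu_k\geq0$, and $3\nu_1\nu_2\geq2\nu_0\nu_3$, then $h$ is weakly admissible.
\end{enumerate}
\end{proposition}

\paragraph{Outline of the proof.}
Lemma~\ref{lem:kernel} describes multiplication by a sequence $h$ as multiplication by a value of $h$, minus an alternating tail $T$. It also gives a recurrence for the kernel of an arbitrary array. Lemma~\ref{lem:spread} carries \eqref{eq:adm} from consecutive indices to index sets with gaps. Lemma~\ref{lem:tail} then shows that, for an admissible sequence or a pole, $T$ is nonnegative and nondecreasing while $T/h$ is nonincreasing. These properties pass through products and yield the theorem. Proposition~\ref{prop:adm} is proved last.

\paragraph{Coordinates and a kernel.}
Put $S=z+w$ and $Z=zw$. A \emph{node} is a pair $(p,q)$ of integers with $0\leq p\leq q\leq N$, and $p$ is its \emph{level}. Define
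\[
A_{p,q}=\frac{S^{q-p}Z^p}{(q-p)!}\quad(p\leq q),\qquad
B_{p,q}=\frac{zS^{q-p-1}Z^p}{(q-p-1)!}\quad(p<q).
\]
Every polynomial $F(z,w)$ has a unique expression $F'+zF''$ with $F',F''$ symmetric: existence follows from $w=S-z$ and $z^2=Sz-Z$, and uniqueness from exchanging $z$ and $w$. So these $(N+1)^2$ polynomials are independent, and they form a basis of the polynomials of degree at most $N$ in each variable. For such an $F$ write
\[
F=\sum u_F(p,q)A_{p,q}+\sum v_F(p,q)B_{p,q},\qquad \bar u_F=u_F+(q-p)v_F,
\]
with $v_F(p,p)=0$. When the node is fixed we also write $F\at p=u_F$ and $F\at q=\bar u_F$. A sequence $h$ on $\{0,\ldots,N\}$ acts by $z^iw^j\mapsto h_iz^iw^j$, and we denote the image of $F$ by $hF$.

Given an array, put $E_i=R_i\prod_{j<i}(a_j/c_{j+1})$ and $E_mE_n=\sum_kL_{mn}^kE_k$. Then $L_{mn}^k$ is a positive multiple of $g(m,n;k)$. As in~\cite{polzer}, fix $k$ and let
\[
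K(z,w)=\sum_{m,n=0}^NL_{mn}^kz^mw^n .
\]
Since $K$ is symmetric and $K(0,w)=w^k$, we have $v_K=0$ and $u_K(0,q)=k!\,\mathbf1_{q=k}$. Property (P) follows if $u_K\geq0$ for every $k$.

\paragraph{The kernel recurrence.}
Fix $F$, $h$ and a node $(p,q)$, and let $J=\min(p,N-q)$. For $0\leq j\leq J$ put
\[
I_j=\{p-j,\ldots,p-1\}\cup\{q+1,\ldots,q+j\},
\]
so that $I_0=\varnothing$, and let $u_j,v_j$ be the values of $u_F,v_F$ at $(p-j,q+j)$. For nonempty $Y\subseteq\{p,q\}$ define the \emph{tail}
\[
T_{h,F}(Y)=\sum_{j=1}^J(-1)^{j-1}X_j(Y),\qquad
X_j(Y)=h[Y\cup I_{j-1}\cup\{q+j\}]\,v_j+h[Y\cup I_j]\,u_j .
\]
We omit the braces around the elements of $Y$. By the recursion for divided differences,
\begin{equation}\label{eq:Tdiff}
T_{h,F}(q)-T_{h,F}(p)=(q-p)\,T_{h,F}(p,q).
\end{equation}

\begin{lemma}\label{lem:kernel}
At every node $(p,q)$,
\begin{equation}\label{eq:mult}
(hF)\at y=h_yF\at y-T_{h,F}(y)\qquad(y\in\{p,q\}).
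\end{equation}
For every array and every node with $p\geq1$,
\begin{equation}\label{eq:kernel}
u_{cK}(p,q)=v_{bK}(p-1,q)+\bar u_{aK}(p-1,q-1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta=z\partial_z$. Using $z^2=Sz-Z$ we find
\[
(\theta-p)A_{p,q}=B_{p,q},\qquad(\theta-q)B_{p,q}=-A_{p+1,q-1},
\]
where undefined basis elements are zero. The powers of $z$ in $A_{p,q}$ run from $p$ to $q$. Hence $h$ acts on $A_{p,q}$ as $P(\theta)$, where $P$ interpolates $h$ at $p,q,p+1,q-1,\ldots$; for $B_{p,q}$ the point $p$ is left out. Newton's form of $P$ gives
\begin{align*}
hA_{p,q}&=h_pA_{p,q}+h[p,q]B_{p,q}-h[p,q,p+1]A_{p+1,q-1}-\cdots,\\
hB_{p,q}&=h_qB_{p,q}-h[q,p+1]A_{p+1,q-1}-h[q,p+1,q-1]B_{p+1,q-1}+\cdots,
\end{align*}
with a change of sign at each new level. (This is Opitz's formula for a function of a bidiagonal matrix~\cite{opitz,deboor}.) Collecting terms, we obtain $u_{hF}=h_pu_F-T_{h,F}(p)$ and, for $p<q$,
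\begin{equation}\label{eq:v}
v_{hF}=h_qv_F+h[p,q]u_F-T_{h,F}(p,q).
\end{equation}
With \eqref{eq:Tdiff} this proves \eqref{eq:mult}.

On the support $xE_i=c_{i+1}E_{i+1}+b_iE_i+a_{i-1}E_{i-1}$ for $0\leq i\leq N$, where terms out of range are zero. As $c_0=a_N=0$, the coefficient of $E_k$ in $x\sum_{m,n}E_mE_nz^mw^n$ is $z^{-1}(cK)+bK+z(aK)$. This polynomial is therefore symmetric, and so is its product with $Z$:
\[
\bigl(w(cK)+Z(bK)+Zz(aK)\bigr)''=0.
\]
For any $F$ we have $(wF)''=-F'$ and $(zF)''=F'+SF''$. Thus
\[
(cK)'=Z\bigl((bK)''+(aK)'+S(aK)''\bigr),
\]
and the coefficient of $A_{p,q}$ in this identity is \eqref{eq:kernel}.
\end{proof}

\paragraph{The tail inequalities.}
\begin{lemma}\label{lem:spread}
Let $e\in\{0,1\}$ and $\lambda\geq0$. Let $f,h$ be sequences on $\{p-e,\ldots,N\}$ whose differences of positive order are nonnegative. Let $|Y|\geq2$, $\min Y=p$ and $\max Y<y\leq N$. If
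\[
\lambda f_{p-e}^{[m+k+e]}\leq f_p^{[m]}h_{p-e}^{[k+e]}\qquad(m\geq|Y|-1,\ k\geq1,\ p+m+k\leq N),
\]
then $\lambda f[Y\cup\{p-e,y\}]\leq f[Y]\,h[\{p-e,p,y\}]$.
\end{lemma}
\begin{proof}
Write $x^{\underline n}=x(x-1)\cdots(x-n+1)$ and $\phi_n(x)=(x-p)^{\underline n}$. All differences of $\phi_m$ are nonnegative at integers $x\geq p$, so $\phi_m[Y]\geq0$. Moreover $\phi_m[Y]=0$ unless $|Y|-1\leq m\leq\max Y-p$. The Leibniz rule gives $\phi_{n+1}[Y\cup\{y\}]=(y-p-n)\phi_n[Y\cup\{y\}]+\phi_n[Y]$, and hence
\[
\phi_n[Y\cup\{y\}]=\sum_{\substack{m+k=n\\k\geq1}}\phi_m[Y]\,(y-p-m-1)^{\underline{k-1}}
\leq\sum_{\substack{m+k=n\\k\geq1}}\phi_m[Y]\,\phi_k[p,y].
\]
The inequality holds because $\phi_k[p,y]=(y-p-1)^{\underline{k-1}}$, and $y-p-m-1\geq0$ whenever $\phi_m[Y]\neq0$.

Let $\tilde f=f$ if $e=0$, and $\tilde f(x)=f[p-1,x]$ if $e=1$. Define $\tilde h$ in the same way. On $\{p,\ldots,N\}$ Newton's formula reads $\tilde f=\sum_nf_{p-e}^{[n+e]}\phi_n$. Therefore
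\[
\lambda\tilde f[Y\cup\{y\}]\leq\sum_{m\geq|Y|-1}f_p^{[m]}\phi_m[Y]\ \sum_{k\geq1}h_{p-e}^{[k+e]}\phi_k[p,y]=f[Y]\,\tilde h[p,y].\qedhere
\]
\end{proof}

A sequence given only on $\{1,\ldots,N\}$ will be applied only to polynomials $F$ divisible by $z$, and we give it the value $0$ at $0$. For such $F$ we have $u_F(0,q)=0$. So every divided difference in a tail that involves the index $0$ is multiplied by zero, and no inequality is needed for it.

\begin{lemma}\label{lem:tail}
Let $(p,q)$ be a node with $p\geq1$. Suppose that $u_F$, $v_F$ and $u_{hF}$ are nonnegative at all levels below $p$, and put $T=T_{h,F}$. If $h$ is weakly admissible, then
\begin{equation}\label{eq:M1}
0\leq T(p)\leq T(q),
\end{equation}
and, when $J\geq1$,
\begin{equation}\label{eq:half}
T(p)\geq h[p,q+1]\,v_1+\tfrac12h[p-1,p,q+1]\,u_1 .
\end{equation}
If $h$ is admissible, then also
\begin{equation}\label{eq:M2}
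T(q)/h_q\leq T(p)/h_p .
\end{equation}
If $h$ is a pole and $v_{hF}\geq0$ below level $p$, then \eqref{eq:M1} and \eqref{eq:M2} hold.
\end{lemma}
\begin{proof}
The tail vanishes when $J=0$, so let $J\geq1$. Let $h$ be weakly admissible, and use induction on $p$. For $1\leq j<J$ put $p'=p-j\geq1$ and $q'=q+j$. At the node $(p',q')$ we have $u_{hF}\geq0$, so \eqref{eq:mult} and \eqref{eq:half} at that node give
\begin{equation}\label{eq:growth}
h_{p'}u_j\geq h[p',q'+1]\,v_{j+1}+\tfrac12h[p'-1,p',q'+1]\,u_{j+1}.
\end{equation}
The set $W=Y\cup I_j$ has at least three elements, with minimum $p'$ and maximum $q'$. By \eqref{eq:adm} for $m\geq2$ and Lemma~\ref{lem:spread},
\begin{align*}
h[W]\,h[p',q'+1]&\geq2h_{p'}\,h[W\cup\{q'+1\}],\\
h[W]\,h[p'-1,p',q'+1]&\geq4h_{p'}\,h[W\cup\{p'-1,q'+1\}].
\end{align*}
Multiplying \eqref{eq:growth} by $h[W]/h_{p'}$ we get
\[
X_j(Y)\geq h[Y\cup I_j]\,u_j\geq2X_{j+1}(Y)\geq0 .
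\]
Thus $T(Y)$ is an alternating sum of nonincreasing terms, and
\[
X_1(Y)\geq T(Y)\geq X_1(Y)-\tfrac12h[Y\cup I_1]\,u_1\geq0 .
\]
The case $Y=\{p\}$ gives \eqref{eq:half}. The case $Y=\{p,q\}$ and \eqref{eq:Tdiff} give \eqref{eq:M1}.

Let $h$ be admissible and $p<q$. Lemma~\ref{lem:spread} now applies to $Y=\{p,q\}$ with $\lambda=2^eh_p$. Together with \eqref{eq:half} it yields
\[
h_pT(p,q)\leq h_pX_1(\{p,q\})\leq h[p,q]\bigl(h[p,q+1]v_1+\tfrac12h[p-1,p,q+1]u_1\bigr)\leq h[p,q]\,T(p).
\]
Multiply by $q-p$ and add $h_pT(p)$ to obtain \eqref{eq:M2}.

Finally let $h_i=1/(L-i)$ and $G=hF$. Formula \eqref{eq:mult} for $G$ and the linear sequence $L-i$ reads $F\at y=(L-y)G\at y+v_G(p-1,q+1)$. Comparison with \eqref{eq:mult} for $F$ and $h$ shows that $T(y)=h_y\,v_G(p-1,q+1)$. This gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the factors so that $d=h^{(1)}\cdots h^{(t)}$ and $c=h^{(1)}\cdots h^{(n)}$ with $t<n$. Here $h^{(1)}$ is admissible on $\{0,\ldots,N\}$ and vanishes at $0$, the last factor is weakly admissible, and all others are admissible or poles. Every factor is positive and nondecreasing on $\{1,\ldots,N\}$. Put
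\[
P^{(l)}=h^{(1)}\cdots h^{(l)},\qquad F_l=P^{(l)}K,\qquad T_l=T_{h^{(l)},F_{l-1}},
\]
with $P^{(0)}=1$. For $l\geq1$, $F_l$ is divisible by $z$. We prove by induction on the level that
\begin{equation}\label{eq:ind}
u_{F_l}\geq0\ \ (0\leq l\leq n),\qquad v_{F_l}\geq0\ \ (0\leq l<n),\qquad\bar u_{aK}\geq0,\qquad v_{bK}\geq0 .
\end{equation}
At level $0$ all tails vanish, so $(fK)\at y=f_yu_K$ for every sequence $f$. Since $u_K\geq0$ there, \eqref{eq:ind} follows.

Fix a node $(p,q)$ with $p\geq1$. By \eqref{eq:kernel} and the induction hypothesis, $F_n\at p=u_{cK}\geq0$. By Lemma~\ref{lem:tail}, every $T_l$ satisfies \eqref{eq:M1}, and it satisfies \eqref{eq:M2} if $l<n$. Iterating \eqref{eq:mult} gives
\begin{equation}\label{eq:telescope}
\frac{F_l\at y}{P^{(l)}_y}=u_K-\sum_{i=1}^l\frac{T_i(y)}{P^{(i)}_y}\qquad(y\in\{p,q\}).
\end{equation}
At $y=p$ the right side is nonincreasing in $l$ and is nonnegative for $l=n$. Hence all $u_{F_l}\geq0$.

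For $i<n$, \eqref{eq:M2} and the monotonicity of $P^{(i-1)}$ show that $T_i(y)/P_y^{(i)}$ does not increase from $y=p$ to $y=q$. So
\begin{equation}\label{eq:mono}
F_l\at q/P^{(l)}_q\geq F_l\at p/P^{(l)}_p\geq0\qquad(l<n).
\end{equation}
It follows that $F_l\at q\geq F_l\at p$, that is, $v_{F_l}\geq0$.

Since $aK=K-F_t$, \eqref{eq:telescope} gives $\bar u_{aK}\geq(1-d_q)u_K\geq0$. Since $bK=F_t-F_n$, it also gives
\[
(bK)\at y=b_y\,\frac{F_t\at y}{d_y}+\sum_{i=t+1}^nT_i(y)\,h_y^{(i+1)}\cdots h_y^{(n)} .
\]
Each factor on the right is nonnegative and does not decrease from $y=p$ to $y=q$, by the hypothesis on $b$, \eqref{eq:mono} and \eqref{eq:M1}. Hence $v_{bK}\geq0$, which completes the induction. The case $l=0$ of \eqref{eq:ind} is $u_K\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
We run the argument of~\cite[Lemma~3.3]{polzer} with weights. Let $w_k=1$ for all $k$, or $w_k=(k+8)!/8!$ for all $k$. In both cases $s_k=w_{k+1}/w_k$ is affine in $k$, with slope $\delta\in\{0,1\}$. Suppose that $\nu_k/w_k$ is nonnegative and log-concave without internal zeros. Extend $h$ by its interpolation polynomial and put $\mu_k(p)=\Delta^kh(p)/w_k$. Passing from $p$ to $p+1$ replaces $\mu_k$ by $\mu'_k=\mu_k+s_k\mu_{k+1}$, and
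\begin{align*}
\mu_k'^2-\mu'_{k-1}\mu'_{k+1}={}&(\mu_k^2-\mu_{k-1}\mu_{k+1})+s_{k+1}(\mu_k\mu_{k+1}-\mu_{k-1}\mu_{k+2})\\
&+s_{k-1}s_{k+1}(\mu_{k+1}^2-\mu_k\mu_{k+2})+\delta^2\mu_{k+1}^2 .
\end{align*}
So every $\mu(p)$ is log-concave without internal zeros. For $m,n\geq1$ this implies $\mu_m\mu_n\geq\mu_0\mu_{m+n}$ and $\mu_{m+1}\mu_n\geq\mu_1\mu_{m+n}$. As $s_m\geq s_0$, we also get $\mu'_m\mu_n\geq\mu'_0\mu_{m+n}$. With $W_k=w_k/k!$, these inequalities say that
\begin{equation}\label{eq:C}
h_p^{[m]}h_{p-e}^{[n]}\geq C_{m,n}\,h_p\,h_{p-e}^{[m+n]},\qquad C_{m,n}=\frac{W_mW_n}{W_{m+n}}\qquad(e\in\{0,1\}).
\end{equation}
An inequality of this form implies \eqref{eq:adm} as soon as its constant is at least $\min(m,2)\min(n,2)$.

(i) Here $W_k=\binom{k+8}8$ is log-concave, so $C_{m,n}$ is nondecreasing in each index. The claim follows from $C_{1,1}=9/5$, $C_{1,2}=C_{2,1}=27/11$ and $C_{2,2}=45/11$.

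(ii) The sequence with Newton coefficients $\nu^*$ satisfies \eqref{eq:C} with $C_{m,n}=\binom{m+n}m$. Each $h_p^{[k]}$ is a nonnegative combination of Newton coefficients, so $h$ satisfies it with the constant $(9/11)^2\binom{m+n}m$. Now use $(9/11)^2>2/3$ and
\begin{equation}\label{eq:twothirds}
\frac23\binom{m+n}m\geq\min(m,2)\min(n,2)\qquad(m,n\geq1).
\end{equation}

(iii) The only inequality to check is $h_p^{[2]}h_p^{[1]}\geq2h_ph^{[3]}$, where $h^{[3]}$ is constant. At $p=s$ it is the hypothesis. From $p$ to $p+1$ its left side grows by at least $3h_p^{[1]}h^{[3]}$ and its right side by $2h_p^{[1]}h^{[3]}$.
\end{proof}

\begin{corollary}[Rational arrays]\label{cor:rational}
Consider a normalized array with $b$ nondecreasing. Suppose that $d_i/i$ and $r_i$ are real rational functions of $i$ whose zeros lie in the sector $\{-\alpha+\beta\sqrt{-1}:|\beta|\leq\sqrt3\,\alpha\}$ and whose poles lie in $(N,\infty)$. Then the array has property (P).
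\end{corollary}
\begin{proof}
Both functions are positive multiples of products of poles, linear factors $i+\alpha$ and quadratic factors $(i+\alpha)^2+\beta^2$, with $\alpha\geq0$ and $\beta^2\leq3\alpha^2$. For a linear factor, including $i$ itself, the right side of \eqref{eq:adm} vanishes. For a quadratic factor only the case $m=k=1$, $e=0$ remains. It reads $(2(p+\alpha)+1)^2\geq(p+\alpha)^2+\beta^2$, which is true. Apply Theorem~\ref{thm:main}.
\end{proof}

The same lemmas treat arrays in which $a$, $b$ and $c$ are chosen separately. Call $f$ \emph{subordinate} to $c$ if its differences of positive order are nonnegative and
\[
f_p^{[m]}\,c_{p-1}^{[k+1]}\geq2c_p\,f_{p-1}^{[m+k+1]}\qquad(m,k,p\geq1,\ p+m+k\leq N).
\]
For admissible $c$, these $f$ form a convex cone. It contains $c$, all constants, and all nondecreasing convex quadratics.

\begin{proposition}\label{prop:three}
An array, normalized or not, has property (P) if $c$ is admissible on $\{0,\ldots,N\}$ and both $b$ and $-a$ are subordinate to $c$.
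\end{proposition}
\begin{proof}
We show by induction on the level that $u_K$, $u_{cK}$, $v_{bK}$ and $\bar u_{aK}$ are nonnegative. Level $0$ is as before. At a node with $p\geq1$, \eqref{eq:kernel} gives $u_{cK}\geq0$. Lemma~\ref{lem:tail} with $h=c$ and $F=K$ then gives $u_K\geq0$, and \eqref{eq:growth} holds for all $0\leq j<J$. For subordinate $f$, Lemma~\ref{lem:spread} with $e=1$ turns \eqref{eq:growth} into
\[
f[Y\cup I_j]\,u_j\geq f[Y\cup I_{j+1}]\,u_{j+1}\geq0 .
\]
This holds for $j\geq0$ if $Y=\{p,q\}$ with $p<q$, and for $j\geq1$ if $Y=\{q\}$. By \eqref{eq:v}, $v_{bK}=\sum_{j\geq0}(-1)^jb[\{p,q\}\cup I_j]u_j\geq0$ for $p<q$. By \eqref{eq:mult}, $\bar u_{aK}=a_qu_K+T_{-a,K}(q)\geq0$.
\end{proof}

For instance, (P) holds for every normalized array with admissible $c$ and nondecreasing convex quadratic $b$. If $c_i=\alpha i$ and $b_i=\beta i^2$ with $\alpha,\beta>0$, the ratio is strictly decreasing.

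\begin{remark}
Lemma~\ref{lem:kernel} also gives (P) for every array with
\[
(-1)^j\Delta^{2j+1}b\geq0,\qquad(-1)^j\Delta^{2j+2}c\geq0,\qquad(-1)^j\Delta^{2j+2}a\leq0\qquad(j\geq0).
\]
Indeed, \eqref{eq:mult}--\eqref{eq:v} then express $c_pu_K(p,q)$ as a nonnegative combination of values of $u_K$ at lower levels. An example is $d_i=1-\cos(\pi i/2N)$ with any constant ratio in $(0,1]$. For $N\geq3$ its Newton coefficients take both signs.
\end{remark}

\section{Szwarc's quadratic system}\label{sec:szwarc}

The second part of Szwarc's problem concerns a symmetric system on the indices $0,\ldots,2N$. In normalized form it has $b=0$, $c_{2n}=n/N$ and $c_{2n+1}=p_0$. Polzer's parity-split criterion~\cite[Corollary~4.2]{polzer} allows $c_{2n}$ to have nondecreasing geometric increments. That hypothesis makes the ratio of the odd component constant. Proposition~\ref{prop:three} removes the need for it.

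\begin{corollary}[Parity-split criterion]\label{cor:parity}
Let $N\geq2$, and consider a normalized array on $0,\ldots,2N$ with $b=0$ and $c_{2n+1}=p_0\in(0,1/2]$. If the Newton coefficients of $d_n=c_{2n}$ are nonnegative and log-concave without internal zeros, the array has property (P).
\end{corollary}
\begin{proof}
By~\cite[Theorem~4.1]{polzer}, a normalized array on $0,\ldots,2N$ with $b=0$ has (P) if its even and odd components do. Their rows are
\[
(a_ia_{i+1},\ a_ic_{i+1}+c_ia_{i-1},\ c_ic_{i-1})
\]
for $i=2n$ and for $i=2n+1$ respectively, with coefficients out of range equal to zero. After a shift and a scaling, the even component has profile $d$ and constant ratio $p_0/(1-p_0)\leq1$. So Theorem~A applies to it. The odd component, on $0\leq n<N$, is
\begin{gather*}
\check a_n=(1-p_0)(1-d_n-\Delta d_n),\qquad\check c_n=p_0d_n,\\
\check b_n=p_0+(1-2p_0)d_n+(1-p_0)\Delta d_n .
\end{gather*}
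By Proposition~\ref{prop:three} it is enough that $f=\Delta d$ be subordinate to $d$. Since $f_p^{[m]}=(m+1)d_p^{[m+1]}$, \eqref{eq:C} with $w_k=1$ gives $f_p^{[m]}d_{p-1}^{[n]}\geq\binom{m+n}md_pf_{p-1}^{[m+n]}$. The binomial coefficient is at least $2$.
\end{proof}

\section{Limits of the criterion}\label{sec:limits}

\paragraph{The order of the defect.}
Condition \eqref{eq:flc} is the case $\sigma=1$, $\kappa=8$ of
\begin{equation}\label{eq:sigma}
\nu_k^2\geq\Bigl(\frac{k+\kappa}{k+\kappa+1}\Bigr)^\sigma\nu_{k-1}\nu_{k+1}\qquad(2\leq k\leq N-1).
\end{equation}

\begin{theorem}\label{thm:sharp}
For every $\sigma>2$ and every integer $\kappa\geq0$ there are $N$ and a profile with $\nu_1,\ldots,\nu_N>0$ satisfying \eqref{eq:sigma}, such that the normalized array with ratio $1$ has $g(N,N;N)<0$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Taking $\kappa$ large shows that no condition $\nu_k^2\geq(1-\delta)\nu_{k-1}\nu_{k+1}$ with a fixed $\delta>0$ implies (P) for all $N$.

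\paragraph{A single violated inequality.}
For $0<\mu<1$ and $\alpha>0$ let $D_i=(1-\mu)i+\mu((1+\alpha)^i-1)/\alpha$. Its Newton coefficients violate log-concavity only at $k=2$, by the factor $1/\mu$. Polzer defines $V_N$ as the infimum of $1/\mu$ over all $(\mu,\alpha)$ for which the array with profile $D/D_N$ and ratio $1$ fails (P), and asks whether $V_N\to1$~\cite[\S\S5, 6]{polzer}. It does not.

\begin{corollary}\label{cor:VN}
If $\mu\geq2/3$, every array with profile $D/D_N$ and constant ratio in $(0,1]$ has property (P). Hence $V_N\geq3/2$ for all $N$.
\end{corollary}
\begin{proof}
For $k\geq1$ we have $D_p^{[k]}\geq\mu\alpha^{k-1}(1+\alpha)^p/k!$, with equality if $k\geq2$. Also $D_p\leq(1+\alpha)^p/\alpha$. Thus $D_p^{[m]}D_{p-e}^{[n]}\geq\mu\binom{m+n}mD_pD_{p-e}^{[m+n]}$ for $m,n\geq1$. By \eqref{eq:twothirds}, $D$ is admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

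\section{Open problems}\label{sec:open}

\paragraph{The critical exponent.}
Consider the $\sigma$ for which \eqref{eq:sigma}, with some $\kappa$, implies (P) for all profiles with $\nu_1,\ldots,\nu_N>0$ and all constant ratios in $(0,1]$. By Theorems~A and~\ref{thm:sharp} their supremum lies in $[1,2]$. Is it $1$?

\paragraph{The shift.}
The number $8$ in \eqref{eq:flc} is the least integer shift for which $C_{2,2}\geq4$ in \eqref{eq:C}. For a constant ratio, is log-concavity of $\nu_k/k!$ enough?

\appendix
\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Put $\beta=2\sigma-2$ and fix $\eta$ with $\sigma<\eta<\beta$. Let $N=2n$ with $n$ even, and let $\varepsilon=N^{-\eta}$. Asymptotic notation refers to $n\to\infty$ with $\sigma,\kappa,\eta$ fixed. Let $D$ have Newton coefficients $\nu_0=0$ and
\[
\nu_k=\varepsilon^{k-1}\bigl((k+\kappa)!/(1+\kappa)!\bigr)^\sigma\qquad(1\leq k\leq N).
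\]
They satisfy \eqref{eq:sigma} with equality. We use the array $(D_N-D_i,\,0,\,D_i)$, a positive multiple of the normalized one. We show that two negative terms of the kernel recurrence outweigh all the others at the node $(N,N)$.

\paragraph{The differences of $D$.}
Put $x=\varepsilon(N+\kappa)^\sigma$, so that $x\to0$ and $\nu_k/\nu_{k-1}\leq x(k+\kappa)/N$ for $k\geq2$. For $k\geq1$ and $0\leq p\leq N-k$, the expansion $\Delta^kD(p)=\sum_l\binom pl\nu_{k+l}$ gives
\begin{equation}\label{eq:diffs}
1\leq\frac{\Delta^kD(p)}{\nu_k}\leq\Bigl(1-\frac{x(N-k)}N\Bigr)^{-(k+\kappa+1)}=\exp O\bigl(x\min(k,N-k)\bigr).
\end{equation}
In particular $\Delta^2D=O(\varepsilon)$. So the increments of $D$ lie in $[1,\xi]$ with $\xi=1+O(N\varepsilon)$, and $\xi^N\to1$ because $\eta>2$. Define
\[
\tau_j=\frac{2\,(j-1)!\,j!}{(2j)!}\max_pD_p^{[2j]}\quad(1\leq j\leq n),\qquad\rho=\tau_n^{1/n}.
\]
We claim that, for large $n$,
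\begin{equation}\label{eq:renewal}
\sum_{j=1}^{n-1}\tau_j\rho^{-j}\leq\frac12 .
\end{equation}
By \eqref{eq:diffs} and Stirling's formula there are constants $A,B,C$ such that, uniformly in $j$,
\[
\log\tau_j=(2j-1)\log\varepsilon+\beta j\log j+Aj+B\log j+C+O\bigl(1/j+x\min(j,n-j)\bigr).
\]
With the same error term it follows that
\[
\log(\tau_j\rho^{-j})=-\beta j\log\frac nj+\Bigl(1-\frac jn\Bigr)(\eta\log N+C)+B\Bigl(\log j-\frac jn\log n\Bigr)+O(\cdots).
\]
Let $n/2\leq j<n$ and $i=n-j$. Concavity gives $j\log(n/j)\geq i\log2$, and all other terms are $o(i)$ uniformly. As $\beta>2$, we get $\tau_j\rho^{-j}\leq4^{-i}$ for large $n$, and these terms sum to at most $1/3$. For $j<n/2$ use $(j/n)^{\beta j}\leq(j/n)^\beta2^{-\beta(j-1)}$. It gives $\tau_j\rho^{-j}=O(N^{\eta-\beta}j^{\beta+|B|}2^{-j})$, so these terms sum to $o(1)$. This proves \eqref{eq:renewal}.

\paragraph{The corner coefficient.}
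Take the kernel with $k=N$. For $0\leq i\leq n$ and $0\leq p\leq2i$ put $q=p+N-2i$ and
\[
y_i(p)=\frac{p!\,(2i-p)!}{(2i)!\,N!}\,u_K(p,q).
\]
Then $y_i(0)=\mathbf1_{i=0}$. The only basis element that contains $z^Nw^N$ is $A_{N,N}$, so $y_n(N)$ has the sign of $g(N,N;N)$. For $p\geq1$, Lemma~\ref{lem:kernel} becomes
\begin{equation}\label{eq:y}
\begin{aligned}
y_i(p)={}&\frac p{D_p}\,\frac{D_N-D_{q-1}}{N-q+1}\,y_i(p-1)
+\frac p{D_p}\sum_{j=1}^i(-1)^{j-1}\frac{(j-1)!\,j!}{(2j)!}\binom{2i}{2j}^{-1}\Sigma_j,\\
\Sigma_j={}&\binom{p-1}{j-1}\binom{2i-p}j\delta\,y_{i-j}(p-j)+\binom{p-1}j\binom{2i-p}{j-1}\delta'\,y_{i-j}(p-j-1).
\end{aligned}
\end{equation}
Here $\delta$ and $\delta'$ depend on $i,p,j$. They are divided differences of $D$ of order $2j$, from the tails at $(p,q)$ and at $(p-1,q-1)$, so they lie in $[0,\max_lD_l^{[2j]}]$.

The coefficient of $y_i(p-1)$ lies in $[\xi^{-1},\xi]$, and $p/D_p\in[\xi^{-1},1]$. Each of the two products of binomial coefficients in $\Sigma_j$ sums over $p$ to $\binom{2i}{2j}$. Therefore $M_i=\max_p\xi^{-p}|y_i(p)|$ satisfies $M_0=1$ and $M_i\leq\sum_{j=1}^i\tau_jM_{i-j}$ for $i\geq1$. By \eqref{eq:renewal} and induction, $M_i\leq\rho^i$ for $i<n$.

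Now iterate \eqref{eq:y} with $i=n$ from $p=1$ to $p=N$. The terms with $j<n$ contribute to $y_n(N)$ at most $\xi^N\sum_{j<n}\tau_j\rho^{n-j}\leq\xi^N\tau_n/2$. There are two terms with $j=n$, at $p=n$ and $p=n+1$, and both contain the divided difference $D_0^{[N]}$. They are negative because $n$ is even, and together they contribute at most $-\xi^{-N}\tau_n$. Hence
\[
y_n(N)\leq\bigl(\tfrac12\xi^N-\xi^{-N}\bigr)\tau_n<0
\]
for large $n$. \qed

\section*{AI-use disclosure and formalization}

The proofs and the text were produced by an AI model, Claude (Anthropic). They have not been refereed or formalized. No proof depends on machine computation.

\end{document}
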